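\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\def\CC{\mathbb C}
\def\TT{\mathbb T}
\def\re{\mathop{\rm Re}\nolimits}

\title{Numerical radii of restricted shifts with real zeros:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A theorem of Gorkin and Partington states that the restricted shift associated with a finite Blaschke product with real zeros attains its numerical radius on the real line. We prove it by a change of coordinates and the inequality between the arithmetic and geometric means. Their formulas for the numerical radius then follow by writing down eigenvectors.
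\end{abstract}

\section{Introduction}

Let $T$ be an operator on a finite-dimensional Hilbert space. Its {\it numerical range} and {\it numerical radius} are
\[
W(T)=\{\langle Tf,f\rangle:\|f\|=1\},\qquad w(T)=\max\{|\omega|:\omega\in W(T)\}.
\]
With $\re T=(T+T^*)/2$, the number $w(T)$ is the maximum of $\|\re(\lambda T)\|$ as $\lambda$ runs over the unit circle $\TT$. To find it one must in general solve a whole family of Hermitian eigenvalue problems, so it is useful to know when the single value $\lambda=1$ suffices.

Our operators are the {\it restricted shifts}, also called compressions of the shift. For a finite Blaschke product $B$, let $K_B=H^2\ominus BH^2$, where $H^2\subset L^2(\TT)$ is the Hardy space, and let $P_{K_B}$ be the orthogonal projection of $L^2(\TT)$ onto $K_B$. The restricted shift is
\[
S_Bf=P_{K_B}(zf),\qquad f\in K_B.
\]
Gau and Wu \cite{GW} and Mirman \cite{M} described $W(S_B)$ by means of circumscribed polygons, whose vertices are the solutions of $zB(z)=\lambda$ for $\lambda\in\TT$; see \cite{BG} for a survey. As for the numerical radius, it equals $\cos(\pi/(n+1))$ when $B(z)=z^n$ (see \cite{HH}), and Gaaya \cite{Ga1,Ga2} studied the case of a single zero of arbitrary multiplicity.

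Gorkin and Partington \cite[Theorem 3.4]{GP} found that $w(S_B)$ is attained on the real line whenever all the zeros of $B$ are real, and they computed it from the solutions of $zB(z)=\pm1$. They recover $W(S_B)$ from the behavior of $\|I+te^{i\theta}S_B\|$ as $t\to0+$, and use Sarason's theorem to turn this norm into an interpolation problem. The interpolation problems for different $\theta$ are compared asymptotically, repeated zeros are reached by approximation, and the value of the radius comes from an algorithm of Foias and Tannenbaum \cite{FT}. We know of no other treatment of general real zeros.

Here we prove their theorem directly, for distinct and repeated zeros at once. In suitable coordinates both $\|f\|^2$ and $\langle S_Bf,f\rangle$ are tridiagonal forms. The inequality $2|st|\le|s|^2+|t|^2$ then gives a bound for the direction $\lambda$ that is affine in $\re\lambda$, so that only $\lambda=\pm1$ need be checked. The one fact about $K_B$ that we use is its standard orthogonal basis, which is derived in Section~\ref{sec:notation}. The proof occupies Sections~\ref{sec:coord} and~\ref{sec:real}.

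The remaining sections are not needed for that proof. In Sections~\ref{sec:value} and~\ref{sec:low} we recover the formulas of \cite{GP} for $w(S_B)$. We finish with an example showing that an intermediate claim in the original argument fails, so the present proof also closes a gap.

\section{Notation}\label{sec:notation}

Throughout, $a_1,\dots,a_n$ are points of $(-1,1)$, not necessarily distinct, and $n\ge1$. Put $B_0=1$ and
\[
B_j(z)=\prod_{k=1}^j\frac{z-a_k}{1-a_kz},\qquad v_j(z)=\frac{B_{j-1}(z)}{1-a_jz}\qquad(1\le j\le n).
\]
We take $B=B_n$, since a unimodular constant factor does not change $K_B$.

The reproducing kernel $1/(1-a_jz)$ has squared norm $1/(1-a_j^2)$, and it spans the orthogonal complement in $H^2$ of the functions vanishing at $a_j$. Multiplication by $B_{j-1}$ is an isometry, so $v_j$ spans $B_{j-1}H^2\ominus B_jH^2$. Hence
\begin{equation}\label{eq:basis}
v_1,\dots,v_n\ \mbox{ is an orthogonal basis of $K_B$, and }\ \|v_j\|^2=\frac1{1-a_j^2}.
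\end{equation}
Up to normalization this is the classical {\it Takenaka--Malmquist basis}.

\section{The numerical radius computation}

\subsection{A change of coordinates}\label{sec:coord}

For $y=(y_1,\dots,y_n)\in\CC^n$ we set $y_0=0$ and
\[
f_y=\sum_{j=1}^n(y_j+a_jy_{j-1})v_j.
\]
Every element of $K_B$ has this form, because we can solve for $y_1,y_2,\dots$ in turn.

\begin{lem}\label{lem:coord}
For $y\in\CC^n$ we have $\displaystyle S_Bf_y=\sum_{j=1}^n(a_jy_j+y_{j-1})v_j$.
\end{lem}

\begin{proof}
Since $(z-a_j)v_j=B_j$ and $(1-a_jz)v_j=B_{j-1}$,
\[
zf_y-\sum_{j=1}^n(a_jy_j+y_{j-1})v_j=\sum_{j=1}^n(y_jB_j-y_{j-1}B_{j-1})=y_nB,
\]
and this is orthogonal to $K_B$.
\end{proof}

The lemma expresses $S_B$ as a matrix M\"obius transform of a Jordan block. Representations of this kind are known from the theory of orthogonal rational functions; see Vel\'azquez \cite{V}.

\subsection{Blaschke products with real zeros}\label{sec:real}

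For a matrix with nonnegative entries, the usual way to find the numerical radius is to replace the coordinates of a vector by their moduli \cite{GTZ}. We borrow this device, but use two comparison vectors, one for each end of the real axis.

\begin{thm}[Gorkin and Partington]\label{thm:main}
If $B$ is a finite Blaschke product whose zeros are all real, then $w(S_B)=\|\re S_B\|$, and at least one of the real numbers $\pm w(S_B)$ belongs to $W(S_B)$.
\end{thm}

\begin{proof}
Let $r=\|\re S_B\|$, and for $\lambda\in\TT$ and $y\in\CC^n$ let
\[
Q_\lambda(y)=r\|f_y\|^2-\re\big(\lambda\langle S_Bf_y,f_y\rangle\big).
\]
The forms $Q_1$ and $Q_{-1}$ are nonnegative by the choice of $r$. We show that the same is true of every $Q_\lambda$.

Fix $y$ and $\lambda$, and write $c=\re\lambda$ and $u_j=|y_j|$. Expanding by means of \eqref{eq:basis} and Lemma~\ref{lem:coord}, we get
\begin{equation}\label{eq:Q}
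Q_\lambda(y)=\sum_{j=1}^n
\frac{(r-a_jc)u_j^2+(ra_j^2-a_jc)u_{j-1}^2-\re\big[(\lambda+a_j^2\overline\lambda-2a_jr)\,y_{j-1}\overline{y_j}\big]}{1-a_j^2}.
\end{equation}
As $S_B$ is a contraction, $r=\re\zeta$ for some $\zeta\in\TT$. For real $a$, therefore,
\begin{align*}
|\lambda+a^2\overline\lambda-2ar|&=|\lambda-a\zeta|\,|\lambda-a\overline\zeta|\\
&\le\tfrac12\big(|\lambda-a\zeta|^2+|\lambda-a\overline\zeta|^2\big)=1+a^2-2arc.
\end{align*}
It follows that $Q_\lambda(y)\ge L(c)$, where $L$ is the affine function
\[
L(x)=\sum_{j=1}^n
\frac{(r-a_jx)u_j^2+(ra_j^2-a_jx)u_{j-1}^2-(1+a_j^2-2a_jrx)\,u_{j-1}u_j}{1-a_j^2}.
\]
Comparison with \eqref{eq:Q} shows that
\[
L(1)=Q_1(u_1,u_2,\dots,u_n)\ge0,\qquad
L(-1)=Q_{-1}(-u_1,u_2,\dots,(-1)^nu_n)\ge0.
\]
Since $-1\le c\le1$, we conclude that $Q_\lambda(y)\ge L(c)\ge0$.

This holds for all $\lambda$ and $y$, so $|\omega|\le r$ for every $\omega\in W(S_B)$. One of $\pm r$ is an eigenvalue of $\re S_B$, and a corresponding unit eigenvector gives a point $\omega\in W(S_B)$ with $|\re\omega|=r$. This point must be $r$ or $-r$.
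\end{proof}

\subsection{The equation $zB(z)=\pm1$}\label{sec:value}

To evaluate $w(S_B)$ we now need only the eigenvalues of $\re S_B$. Their connection with $zB(z)$ is part of the polygon description in \cite{GW,M}. The short verification below is in the spirit of the calculation in \cite[Section 3.2]{GP}, but is applied to $\re S_B$ itself, so no limit is required.

Since $B(1)=1$, logarithmic differentiation gives $e^{it}B(e^{it})=e^{i\Phi(t)}$, where
\[
\Phi(t)=t+\sum_{j=1}^n\int_0^t\frac{1-a_j^2}{1-2a_j\cos s+a_j^2}\,ds.
\]
On $[0,\pi]$ the function $\Phi$ increases strictly from $0$ to $(n+1)\pi$. Thus $zB(z)=\pm1$ has exactly $n$ solutions $e^{it_k}$ on the open upper half of $\TT$. They are given by $\Phi(t_k)=k\pi$, and $0<t_1<\dots<t_n<\pi$.

\begin{prop}\label{prop:value}
The eigenvalues of $\re S_B$ are $\cos t_1>\dots>\cos t_n$. Consequently
\[
w(S_B)=\max\{\cos t_1,\,-\cos t_n\}.
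\]
\end{prop}

\begin{proof}
Let $q(z)=\prod_{j=1}^n(1-a_jz)$. Each $qv_j$ is a polynomial of degree less than $n$. By counting dimensions, $K_B$ consists of all quotients $p/q$ with $p$ a polynomial of degree less than $n$.

Fix $k$ and put $\varepsilon=(-1)^k$. The polynomial $q(z)(zB(z)-\varepsilon)$ has real coefficients and degree $n+1$. It vanishes at $e^{it_k}$, and hence also at $e^{-it_k}$. Therefore
\[
f(z)=\frac{zB(z)-\varepsilon}{z^2-2z\cos t_k+1}
\]
is a nonzero element of $K_B$. On $\TT$ we have
\[
(z+\overline z-2\cos t_k)f=B-\varepsilon\overline z,
\]
and the right-hand side is orthogonal to $K_B$. Applying $P_{K_B}$ gives $(\re S_B)f=(\cos t_k)f$. We have found $n$ distinct eigenvalues, so there are no others. The formula for $w(S_B)$ follows from Theorem~\ref{thm:main}.
\end{proof}

For $B(z)=z^n$ we have $\Phi(t)=(n+1)t$, and we recover $w(S_B)=\cos(\pi/(n+1))$.

\subsection{Blaschke products of degree $2$, $3$ and $4$}\label{sec:low}

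The following formulas are equivalent to those in \cite[Sections 3.4--3.6]{GP}. Let $\sigma_k$ be the $k$th elementary symmetric function of the zeros, and for $\varepsilon=\pm1$ let
\[
p_\varepsilon(z)=z\prod_{j=1}^n(z-a_j)-\varepsilon\prod_{j=1}^n(1-a_jz).
\]
Thus $e^{\pm it_k}$ are roots of $p_\varepsilon$ when $\varepsilon=(-1)^k$. We shall also use the fact that, for $z\in\TT$ and $x=\re z$,
\begin{equation}\label{eq:quartic}
z^4-\alpha z^3+2\beta z^2-\alpha z+1=2z^2(2x^2-\alpha x+\beta-1).
\end{equation}

\begin{exam}
If $n=2$, then $w(S_B)=\frac12(|\sigma_1|+1-\sigma_2)$.
\end{exam}

Indeed, $p_\varepsilon(z)=(z-\varepsilon)\big(z^2-(\sigma_1-\varepsilon(1-\sigma_2))z+1\big)$, so the eigenvalues of $\re S_B$ are $\frac12(\sigma_1\pm(1-\sigma_2))$.

\begin{exam}\label{ex:3}
If $n=3$, then
\[
w(S_B)=\frac{|\sigma_1+\sigma_3|+\sqrt{(\sigma_1+\sigma_3)^2+8(1-\sigma_2)}}4.
\]
\end{exam}

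Here $p_{-1}$ is the quartic in \eqref{eq:quartic} with $\alpha=\sigma_1+\sigma_3$ and $\beta=\sigma_2$. The roots of the corresponding quadratic are $\cos t_1$ and $\cos t_3$.

\begin{exam}
If $n=4$, put $\alpha_\varepsilon=\sigma_1-\varepsilon(1-\sigma_4)$ and $2\beta_\varepsilon=1+\sigma_2-\sigma_4+\varepsilon(\sigma_3-\sigma_1)$. Then
\[
w(S_B)=\max_{\varepsilon=\pm1}\frac{-\varepsilon\alpha_\varepsilon+\sqrt{\alpha_\varepsilon^2+8(1-\beta_\varepsilon)}}4.
\]
\end{exam}

In this case $p_\varepsilon(z)/(z-\varepsilon)$ is the quartic in \eqref{eq:quartic} with parameters $\alpha_\varepsilon$ and $\beta_\varepsilon$. For $\varepsilon=-1$ the larger root of the quadratic is $\cos t_1$, and for $\varepsilon=1$ the smaller root is $\cos t_4$.

\begin{remark}
The zero of largest modulus does not determine on which side of the origin $w(S_B)$ is attained. Take the zeros $-\frac25$, $-\frac14$ and $\frac12$ in Example~\ref{ex:3}. Then
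\[
\cos t_1+\cos t_3=\tfrac12(\sigma_1+\sigma_3)=-\tfrac1{20},
\]
so $W(S_B)$ contains $-w(S_B)$ but not $w(S_B)$.

This affects the proof of \cite[Theorem 3.4]{GP}, as given in the arXiv version. There the zeros are placed in an interval $[a,b]$ with $|a|\le b$, and it is argued that
\[
\|I+te^{i\theta}S_B\|\le\|I+tS_B\|+o(t)\qquad(t\to0+).
\]
For $\theta=\pi$ this says that $-\cos t_n\le\cos t_1$, which is false in our example. The argument takes an automorphism $\psi$ of the disk $|z|<\gamma$, where $1<\gamma=1+O(t)$, with $\psi(1)=1$ and $\psi'(1)=e^{i\theta}$. It then linearizes $\psi$ at points within $O(t)$ of $1$, with error $O(t^2)$. However, $\psi''(1)=2e^{i\theta}(1-e^{i\theta})/(\gamma^2-1)$ is unbounded as $t\to0+$ when $e^{i\theta}\ne1$, so this error estimate is not available. As we have seen, the theorem and the resulting formulas are nevertheless correct.
\end{remark}

\end{document}
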